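\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\Dom{\operatorname{Dom}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\sign{\operatorname{sign}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\fq{\mathfrak{q}}
\newcommand\bD{\boldsymbol{D}}
\newcommand\bT{\boldsymbol{T}}
\newcommand\bt{{\boldsymbol{t}}}
\newcommand\bw{\boldsymbol{w}}
\newcommand\be{\boldsymbol{\epsilon}}
\newcommand\br{\boldsymbol{\rho}}
\newcommand\Dt{\overline{D}_{\bt}}
\newcommand\rd{\mathrm{d}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
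\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Tangled spectral triples without strict anticommutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fries, Goffeng and Masters showed that a strictly tangled spectral triple, built from exactly anticommuting operators $D_1,\dots,D_n$, produces higher order spectral triples with operators $\sum_j\sign(D_j)|D_j|^{t_j}$. They expected small anticommutators to be enough. We prove this, for the same range of exponents, with the anticommutators measured against a Friedrichs mollifier, and we prove a converse. If the entries of the bounding matrix are at most one, it suffices to have a form estimate and essential self-adjointness of linear combinations. This threshold is sharp. In the strict case we find the optimal order of the assembled triple. As an application we obtain higher order spectral triples from Rockland sequences that are not complexes.
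\end{abstract}

\maketitle

{\footnotesize\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

A spectral triple describes a geometry by a single Dirac operator. When different directions have different orders, as in parabolic geometry or parabolic dynamics, it is more natural to keep one operator for each direction. Fries--Goffeng--Masters \cite{FGM} formalized this by the notion of a \emph{strictly tangled spectral triple} (ST\textsuperscript{2}). It involves a collection $\bD=(D_j)_{j=1}^n$ of anticommuting self-adjoint operators and a bounding matrix $\be=(\epsilon_{ij})$, which controls the commutators $[D_i,a]$ by
\begin{equation}\label{eq:b}
b_i(u):=\|u\|+\sum_j\big\||D_j|^{\epsilon_{ij}}u\big\|.
\end{equation}
Their main theorem \cite[Theorems 1 and 4.2]{FGM} concerns the operators
\[
\Dt:=\sum_j\sign(D_j)|D_j|^{t_j},\qquad 
\bt\in\Omega(\be):=\{\bt\in(0,\infty)^n:\epsilon_{ij}t_i<t_j\ \forall i,j\}.
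\]
It says that $\Dt$ defines a higher order spectral triple if $\bt\in(0,1]^n$ or if the ST\textsuperscript{2} is regular.
\medskip

Exact anticommutation is a serious restriction in both of the motivating examples of \cite{FGM}. The operators of a curved BGG sequence compose to zero only at the level of principal symbols \cite{DH}. In an unbounded Kasparov product, the vertical and horizontal operators usually anticommute only up to lower order terms. The expectation that the theorem survives such errors is stated in \cite[Remarks 3.11 and 4.3]{FGM}. The suggestion there is to modify the hypotheses of Kaad--Lesch \cite{KL} and Lesch--Mesland \cite{LM} by powers taken from $\be$. The sum theorems of \cite{KL,LM} treat $D_1+D_2$ when the anticommutator is bounded relative to $D_1$ and $D_2$. They do not cover the higher order errors that a bounding matrix allows.
\medskip

We replace the joint functional calculus of the strict case by a family of Friedrichs mollifiers. Give $D_j$ the order $w_j=1/t_j$. A mollifier $J_\lambda$ is an approximate cutoff to the region $|D_j|\lesssim\lambda^{w_j}$ that commutes with each $D_j$ up to lower order. We call $(\cA,\cH,\bD)$ \emph{tangled at $\bt$} if, after such a cutoff, $[D_j,a]$ has order less than $w_j$ and $D_iD_j+D_jD_i$ is $o(\lambda^{w_i+w_j})$ for $i\ne j$. We also require local compactness. See Definition \ref{def:tangled}. Our first result is the following.

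\begin{mainthm}\label{main1}
Let $(\cA,\cH,\bD)$ be tangled at $\bt$. If $\bt\in(0,1]^n$, then $\Dt$ is self-adjoint on $\bigcap_j\Dom|D_j|^{t_j}$ and $(\cA,\cH,\Dt)$ is a higher order spectral triple. If the triple is regular, the restriction $\bt\in(0,1]^n$ can be dropped.
\end{mainthm}

This is contained in Theorem \ref{thm:assemble}. An ST\textsuperscript{2} is tangled at every $\bt\in\Omega(\be)$, and in that case we recover \cite[Theorem 4.2]{FGM} together with its order estimate. The mollifier is forced by the conclusion in the following sense. If the anticommutators of the summands of $\Dt$ are of lower order and all their signed sums define higher order spectral triples, then these summands form a tangled triple (Theorem \ref{thm:converse}).

One would like a statement that mentions only $\bD$ and $\be$. The next result gives one and shows how far it extends.

\begin{mainthm}\label{main2}
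Let $D_1,\dots,D_n$ be self-adjoint with $W=\bigcap_j\Dom D_j$ dense, and let $\be\in M_n([0,1])$. Suppose that
\begin{enumerate}
\item every $a\in\cA$ preserves $W$, is compact as a map $W\to\cH$, and satisfies $\|[D_i,a]u\|\le C_ab_i(u)$ on $W$;
\item for $i\neq j$ and $u\in W$,
\[
|\Re\langle D_iu,D_ju\rangle|\le C\big(b_i(u)\|D_ju\|+b_j(u)\|D_iu\|+b_i(u)b_j(u)\big);
\]
\item $\sum_jc_jD_j$ is essentially self-adjoint on $W$ for all $c_1,\dots,c_n\in\R\setminus\{0\}$.
\end{enumerate}
Then $(\cA,\cH,\Dt)$ is a higher order spectral triple for every $\bt\in\Omega(\be)\cap(0,1]^n$. The statement is false for $\be=\left(\begin{smallmatrix}0&0\\s&0\end{smallmatrix}\right)$, for every $s>1$ and every $\bt\in\Omega(\be)\cap(0,1]^2$.
\end{mainthm}

The two parts are Corollary \ref{cor:form} and Example \ref{ex:two}. Hypothesis (3) is necessary when all $\epsilon_{ij}<1$, since it then follows from the conclusion for $(c_jD_j)_j$ at $\bt=(1,\dots,1)$. For two operators, an operator bound of Kaad--Lesch type allows every power $s$ (Proposition \ref{prop:KL}). For three operators, lower order operator bounds are not enough (Example \ref{ex:three}).
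\medskip

We also sharpen the theorem of \cite{FGM} in the strict case.

\begin{mainthm}\label{main3}
For an ST\textsuperscript{2} with bounding matrix $\be$ and $\bt\in\Omega(\be)\cap(0,1]^n$, the triple $(\cA,\cH,\Dt)$ has order
\[
m_*=\max\Big\{1,\ \max_i\frac{t_i}{1-\epsilon_{ii}},\ \max_{i\neq j}\Big(1-\frac{\epsilon_{ij}t_i}{t_j}\Big)^{-1}\Big\}.
\]
For all such $\be$ and $\bt$, this order is best possible.
\end{mainthm}

The bound in \cite{FGM} is $m>\max_{i,j}(1-\epsilon_{ij}t_i/t_j)^{-1}$. Thus we reach the endpoint and gain a factor $t_i$ on the diagonal. Theorem \ref{thm:order} also gives the optimal order for exponents $t_i>1$. For $n=1$ we find that a triple $(\cA,\cH,D)$ of order $m$ yields an ordinary spectral triple with operator $\sign(D)|D|^{1/m}$. An order reduction of this kind is noted for potentials in \cite[\S2]{DGL}.
\medskip

Finally, in Section \ref{sec:rockland} we extend the construction of \cite[Theorem 2]{FGM} from complexes to sequences.

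\begin{mainthm}\label{main4}
Let $\rd_1,\dots,\rd_n$ be a Rockland sequence of differential operators of orders $m_j\geq1$ on a closed filtered manifold $X$, and let $D_j$ be any self-adjoint extension of $\rd_j+\rd_j^*$. Put $\epsilon_{ij}=(m_i-1)/m_j$ for $|i-j|\le1$ and $\epsilon_{ij}=0$ otherwise. Then $\Dt$ defines a higher order spectral triple for $C^\infty(X)$ whenever $\bt\in\Omega(\be)\cap(0,1]^n$ or $\bt=(\tau/m_j)_j$ with $\tau>0$.
\end{mainthm}

We work on Hilbert spaces only. Outside the strict case we do not claim that our orders are optimal, and we do not study how the $K$-homology class depends on $\bt$.

\section{Preliminaries}

Throughout, $\cA\subseteq\mathbb{B}(\cH)$ is a $*$-algebra and $f_t(x):=\sign(x)|x|^t$. For a collection $\bD=(D_j)_{j=1}^n$ of self-adjoint operators we give $W(\bD):=\bigcap_j\Dom D_j$ its graph topology. We put $\bD^\bt:=(f_{t_j}(D_j))_j$ and define $\Dt$ on $W(\bD^\bt)$. Constants implicit in $\lesssim$ may depend on $a\in\cA$, but not on vectors or scale parameters. If $J$ is bounded and self-adjoint with range in the domain of a self-adjoint operator $A$, then $AJ$ is bounded and
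\begin{equation}\label{eq:comm}
[A,J]=AJ-(AJ)^*\quad\text{on }\Dom A.
\end{equation}

\begin{definition}
A \emph{higher order spectral triple} (HOST) $(\cA,\cH,D)$ of order $m\geq1$ is given by a self-adjoint operator $D$ such that every $a\in\cA$ preserves $\Dom D$, $a(D\pm i)^{-1}$ is compact, and $[D,a](1+|D|^{1-1/m})^{-1}$ is bounded.
\end{definition}

\begin{definition}[{\cite[Definitions 3.9 and 4.1]{FGM}}]
Let $\be\in M_n([0,\infty))$ with $\Omega(\be)\ne\emptyset$. An ST\textsuperscript{2} with bounding matrix $\be$ is given by a strictly anticommuting collection $\bD$ such that every $a\in\cA$ preserves each $\Dom D_i$, is compact as a map $W(\bD)\to\cH$, and satisfies $\|[D_i,a]u\|\lesssim b_i(u)$. It is \emph{$\br$-preserving}, for $\br\in[1,\infty)^n$, if $\cA$ preserves each $\Dom|D_i|^{\rho_i}$.
\end{definition}

Here $b_i(u)=\infty$ outside the relevant domains. We understand strict anticommutation to mean that the bounded transforms anticommute. This is what the joint functional calculus in \cite[\S3.1]{FGM} requires, and Nelson's example \cite{Nelson} shows that a relation on an invariant core is weaker.

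For $\bt\in\Omega(\be)$ we write
\begin{equation}\label{eq:beta}
w_i:=1/t_i,\qquad \beta_i:=\max_j\epsilon_{ij}w_j,
\end{equation}
so that $\beta_i<w_i$.

\section{Tangled spectral triples, definition and examples}

\subsection{Mollifiers and tangled spectral triples}

Given weights $\bw\in(0,\infty)^n$ and $\lambda\geq1$, define
\[
N_\lambda(u)^2:=\|u\|^2+\sum_j\lambda^{-2w_j}\|D_ju\|^2,\qquad u\in W(\bD).
\]
The following is a quantitative version of the classical device of Friedrichs \cite{Friedrichs}.

\begin{definition}
Let $W(\bD)$ be dense. A \emph{mollifier of weight $\bw$} for $\bD$ is a family of operators $0\le J_\lambda\le1$, $\lambda\ge1$, with ranges in $W(\bD)$, such that for some $\gamma\in(0,1)$
\begin{enumerate}
\item[(M1)] $\|D_jJ_\lambda\|\lesssim\lambda^{w_j}$;
\item[(M2)] $\|(1-J_\mu)u\|\lesssim(\lambda/\mu)^\gamma N_\lambda(u)$ for $u\in W(\bD)$ and $1\le\lambda\le\mu$;
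\item[(M3)] $\|[D_j,J_\lambda]\|\lesssim\lambda^{w_j-\gamma}$.
\end{enumerate}
\end{definition}

Condition (M2) implies that $J_\mu\to1$ strongly. After decreasing $\gamma$, it follows from the simpler estimate
\begin{equation}\label{eq:jackson}
\|(1-J_\mu)u\|\lesssim\mu^{-\gamma}\|u\|+\sum_j\mu^{-w_j}\|D_ju\|.
\end{equation}

\begin{definition}\label{def:tangled}
The triple $(\cA,\cH,\bD)$ is \emph{tangled at $\bt\in(0,\infty)^n$} if $\bD$ has a mollifier of weight $\bw=(1/t_j)_j$ with the following properties.
\begin{enumerate}
\item[(T1)] As $\lambda\to\infty$,
\[
\eta(\lambda):=\max_{i\neq j}\lambda^{-w_i-w_j}\big\|(D_iJ_\lambda)^*D_jJ_\lambda+(D_jJ_\lambda)^*D_iJ_\lambda\big\|\to0.
\]
\item[(T2)] Every $a\in\cA$ maps $\Ran J_\lambda$ into $W(\bD)$, and there are \emph{gains} $\gamma_j>0$, independent of $a$, with $\|[D_j,a]J_\lambda\|+\|[D_j,J_\lambda]\|\lesssim\lambda^{w_j-\gamma_j}$.
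\item[(T3)] Every $a\in\cA$ is compact as a map $W(\bD)\to\cH$.
\end{enumerate}
It is \emph{$\br$-regular}, for $\br\in[1,\infty)^n$, if the mollifier can be chosen so that also $\||D_j|^{\rho_j}aJ_\lambda\|\lesssim\lambda^{\rho_jw_j}$ for $a\in\cA\cup\{1\}$. It is \emph{regular} if it is $\br$-regular for all $\br$.
\end{definition}

Every tangled triple is $(1,\dots,1)$-regular. Replacing $\lambda$ by a power shows that the definition depends only on the ray through $\bt$.

\subsection{Examples}

\begin{example}\label{ex:strict}
For an ST\textsuperscript{2} and $\bt\in\Omega(\be)$, let $J_\lambda$ be the joint spectral projection onto $\{|D_j|\le\lambda^{w_j}\ \forall j\}$. It commutes with each $D_j$ and satisfies (M1) and \eqref{eq:jackson}. We have $\eta=0$ and $b_i(J_\lambda u)\lesssim\lambda^{\beta_i}\|u\|$. So the triple is tangled at $\bt$ with gains $\gamma_i=w_i-\beta_i$. If it is $\br$-preserving, it is $\br$-regular by the closed graph theorem.
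\end{example}

Our next source of mollifiers is the resolvent of the rescaled Laplacian. The point is to compare it with all the signed sums at once.

\begin{prop}\label{prop:form}
Let $W=W(\bD)$ be dense. Suppose that for some $\gamma>0$
\begin{equation}\label{eq:form}
|\Re\langle D_iu,D_ju\rangle|\lesssim\lambda^{w_i+w_j-\gamma}N_\lambda(u)^2\qquad(i\neq j,\ u\in W,\ \lambda\geq1),
\end{equation}
and that all the operators $\sum_j\pm\lambda^{-w_j}D_j$ are essentially self-adjoint on $W$ for large $\lambda$. Then $J_\lambda=(1+\sum_j\lambda^{-2w_j}D_j^2)^{-1}$, defined by the form sum, is a mollifier of weight $\bw$, and $\eta(\lambda)\lesssim\lambda^{-\gamma}$.
\end{prop}

\begin{proof}
Write $J=J_\lambda$ and $A_j=\lambda^{-w_j}D_j$. The spectral theorem gives $N_\lambda(Jh)\le\|h\|$ and $\|(1-J)u\|^2\le\sum_j\|A_ju\|^2$. This proves (M1) and \eqref{eq:jackson}, and with \eqref{eq:form} it proves the bound on $\eta$. By \eqref{eq:comm}, it remains to prove (M3) for large $\lambda$.

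For $\sigma\in\{\pm1\}^n$ let $A_\sigma=\sum_j\sigma_jA_j$ and $\langle u,v\rangle_\sigma=\langle u,v\rangle+\langle A_\sigma u,A_\sigma v\rangle$. Let $\langle\cdot,\cdot\rangle_\lambda$ be the inner product of $N_\lambda$. Polarizing \eqref{eq:form} gives
\[
|\langle u,v\rangle_\sigma-\langle u,v\rangle_\lambda|\lesssim\lambda^{-\gamma}N_\lambda(u)N_\lambda(v).
\]
For large $\lambda$ the two norms are therefore uniformly equivalent. So $A_\sigma$ is closed on $W$, and hence self-adjoint. Put $G=(1+A_\sigma^2)^{-1}$ and $v=(J-G)h$ for $h\in\cH$. Since $\langle Jh,v\rangle_\lambda=\langle h,v\rangle=\langle Gh,v\rangle_\sigma$,
\[
N_\lambda(v)^2=\langle Gh,v\rangle_\sigma-\langle Gh,v\rangle_\lambda\lesssim\lambda^{-\gamma}\|h\|N_\lambda(v).
\]
Thus $A_\sigma J$ is within $O(\lambda^{-\gamma})$ of the self-adjoint operator $A_\sigma G$. By \eqref{eq:comm}, $\|[A_\sigma,J]\|\lesssim\lambda^{-\gamma}$. Each $A_j$ is half the difference of two of the $A_\sigma$, so (M3) follows.
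\end{proof}

\begin{cor}\label{cor:form}
Under hypotheses (1)--(3) of Theorem \ref{main2}, with $\be\in M_n([0,1])$, the triple is tangled at every $\bt\in\Omega(\be)$. In particular, the first part of Theorem \ref{main2} follows from Theorem \ref{main1}.
\end{cor}

\begin{proof}
Since $|x|^{\epsilon_{ij}}\le1+|x|$, we have $b_i(u)\lesssim\lambda^{\beta_i}N_\lambda(u)$. Hence (2) gives \eqref{eq:form} with $\gamma=\min_i(w_i-\beta_i)$, and Proposition \ref{prop:form} applies. Hypothesis (1) gives (T2) and (T3).
\end{proof}

By \cite[Theorem 2.6]{LM}, a weakly anticommuting pair in the sense of Lesch--Mesland has a self-adjoint sum on $W$, and the domain of its anticommutator is dense in $W$. Such pairs therefore satisfy (2) and (3) with $\be=0$. We next treat the bounding matrix of the Kasparov products in \cite[\S8]{FGM}.

\begin{prop}\label{prop:KL}
Let $n=2$ and $\be=\left(\begin{smallmatrix}0&0\\s&0\end{smallmatrix}\right)$ with $s\geq0$. Let $\cD$ be a core for $D_2$ that is invariant under $D_1$, $D_2$ and $(D_1\pm i\mu)^{-1}$, $\mu\geq1$. Suppose that (T3) holds, that $\cA\cD\subseteq W(\bD)$, and that for $u\in\cD$
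\[
\|[D_i,a]u\|\lesssim b_i(u),\qquad\|(D_1D_2+D_2D_1)u\|\lesssim\|u\|+\||D_1|^{1+s}u\|.
\]
Then $(\cA,\cH,\bD)$ is tangled at every $\bt\in\Omega(\be)$.
\end{prop}

\begin{proof}
Let $A=\lambda^{-w_1}D_1$, $B=\lambda^{-w_2}D_2$, $R_\pm=(1\pm iA)^{-1}$ and $\delta=\lambda^{sw_1-w_2}$. Note that $\delta$ is a negative power of $\lambda$. Fix an integer $N\geq1+s$. On $\cD$ we have $BR_\pm-R_\mp B=\mp iR_\mp(AB+BA)R_\pm$. If $R'$ is a product of at least $N$ factors $R_\pm$, then $(AB+BA)R'=O(\delta)$. By symmetry, $R'(AB+BA)=O(\delta)$ too. Telescoping gives $BR-R^*B=O(\delta)$ for every product $R$ of at least $2N-1$ factors.

Let $\chi=(1+A^2)^{-N}$. Then $2iA\chi=R-R^*$ for $R=R_-(R_+R_-)^{N-1}$. It follows that $\chi$ and $A\chi$ preserve $\Dom B$, and that $[B,\chi]$ and $BA\chi+A\chi B$ are $O(\delta)$. Hence both $\chi$ and $A\chi$ commute with $G=(1+B^2)^{-1}$ up to $O(\delta)$. So $J_\lambda=\chi G\chi$ satisfies (M1) and (M3). It satisfies \eqref{eq:jackson} because $\|(1-J_\lambda)u\|\le2\|(1-\chi)u\|+\|(1-G)u\|$. Finally, for $v\in\cD$,
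\[
|\Re\langle A\chi v,B\chi v\rangle|\lesssim\delta\|v\|^2,\qquad\|[D_i,a]\chi v\|\lesssim\lambda^{\beta_i}\|v\|.
\]
The map $\chi:\Dom B\to W(\bD)$ is continuous and the $D_i$ are closed. So these bounds, and the inclusion $a\chi v\in W(\bD)$, extend to $v\in\Dom B$. This gives (T1) and (T2).
\end{proof}

\subsection{Two counterexamples}

Both examples have $\cA=\C$ and are direct sums over $k\geq1$ of matrices on $\C\oplus\C^2$. All real linear combinations of the operators are therefore essentially self-adjoint on the algebraic direct sum, which is invariant under the operators and their resolvents. Let $e_0,e_1,e_2$ be the standard basis of a block, $U_\vartheta$ the rotation by $\vartheta\in(0,1]$ in the plane of $e_0,e_1$, and $\sigma_1,\sigma_3$ the Pauli matrices. We use that $\|U_\vartheta-1\|\le\vartheta$, and that every unit vector is at distance $\gtrsim\vartheta$ from one of the lines $\C e_0$ and $\C U_\vartheta e_0$.

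\begin{example}\label{ex:two}
Let $s>1$ and $\bt\in(0,1]^2$ with $st_2<t_1$. Put $p=k^{1/t_1}$ and $q=k^{1/t_2}$, and choose $x$ with $\min\{x,x^{s-1}\}\geq pq$. With $U=U_{1/x}$, let
\[
D_1=p\oplus x\sigma_3,\qquad D_2=U\big((-q)\oplus x^s\sigma_1\big)U^*.
\]
Then $D_1$ has compact resolvent. We have $\|D_1-UD_1U^*\|\le2$, and the anticommutator of $UD_1U^*$ with $D_2$ has norm $2pq$. Hence
\[
|\Re\langle D_1u,D_2u\rangle|\le2\|u\|\|D_2u\|+x^{s-1}\|u\|^2\lesssim\|u\|\|D_2u\|+\||D_1|^su\|\|D_1u\|,
\]
where the last step uses the distance to the two lines. By Cauchy--Schwarz this passes to the direct sum. So hypotheses (1)--(3) of Theorem \ref{main2} hold for $\be=\left(\begin{smallmatrix}0&0\\s&0\end{smallmatrix}\right)$. However, $\|f_{t_2}(D_2)\|\le x$, so
\[
\Dt e_0=\big(k+f_{t_2}(D_2)\big)(e_0-Ue_0)
\]
has norm at most $2$ in every block. No self-adjoint extension of $\Dt$ has compact resolvent.
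\end{example}

\begin{example}\label{ex:three}
Let $x=k^4$, $U=U_{1/x^2}$ and
\[
D_1=k^3\oplus0,\qquad D_2=(-k)\oplus x\sigma_3,\qquad D_3=U(0\oplus x\sigma_1)U^*.
\]
Then $D_2$ has compact resolvent. Since $\|D_3-0\oplus x\sigma_1\|\le2/x$, the anticommutators of $D_3$ with $D_1$ and $D_2$ have norm at most $4$. Also
\[
\|(D_1D_2+D_2D_1)u\|\le2x\|u\|\lesssim\|D_2^3u\|+\|D_3^3u\|.
\]
For $\bt=(\frac13,1,1)$ the right hand side has order $3<w_1+w_2=4$. Yet $\|\Dt e_0\|\le2/x$, and compactness of the resolvent again fails.
\end{example}

\section{Analysis of tangled spectral triples}

\subsection{Assembling a tangled triple into a higher order spectral triple}

We call $\bt$ \emph{$\br$-admissible} if, for each $j$, either $t_j\le1$ or $t_j<\rho_j$. In that case we put
\[
\kappa_j:=t_j\quad\text{if }t_j\le1,\qquad\kappa_j:=\frac{\rho_j-t_j}{\rho_j-1}\quad\text{if }t_j>1.
\]

\begin{thm}\label{thm:assemble}
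Let $(\cA,\cH,\bD)$ be tangled at $\bt$ and $\br$-regular, by means of a mollifier with gains $\gamma_j$, and let $\bt$ be $\br$-admissible. Then $\Dt$ is self-adjoint on $\bigcap_j\Dom|D_j|^{t_j}$, and $(\cA,\cH,\Dt)$ is a HOST of every order $m\geq1$ with $m>\max_j(\kappa_j\gamma_j)^{-1}$.
\end{thm}

With the gains of Example \ref{ex:strict}, this is the order estimate of \cite[Theorem 4.2]{FGM}. For the proof, we first show that the axioms pass from $\bD$ to $\bD^\bt$, which makes all weights equal to one. We then construct a Littlewood--Paley decomposition. The next lemma extends (M2) to vectors that need not lie in $W(\bD)$.

\begin{lemma}\label{lem:transfer}
Let $J$ be a mollifier of weight $\bw$ and let $C_0,\delta>0$. There are $C_1,\delta'>0$ with the following property. If $\|v\|\le1$, $\lambda\geq1$ and $\|D_jJ_\mu v\|\le C_0\mu^{w_j}(\lambda/\mu)^\delta$ for all $j$ and all $\mu\geq\lambda$, then $\|(1-J_\mu)v\|\le C_1(\lambda/\mu)^{\delta'}$ for all $\mu\geq\lambda$.
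\end{lemma}

\begin{proof}
Let $Z=J_{2\mu}-J_\mu$ and $1\le L\le\mu$. By (M1) and (M2),
\[
\|Z(1-J_{L\mu})\|=\|(1-J_{L\mu})Z\|\lesssim L^{-\gamma}.
\]
Also $\|Zu\|\lesssim L^{-\gamma}N_{\mu/L}(u)$ for $u\in W(\bD)$, by (M2). Taking $u=J_{L\mu}v$ gives
\[
\|Zv\|\lesssim L^{-\gamma}\Big(1+\sum_jL^{2w_j}(\lambda/\mu)^\delta\Big).
\]
Choose $L=(\mu/\lambda)^c$ with $c=\min\{1,\delta/(2\max_jw_j)\}$. Then $\|Zv\|\lesssim(\lambda/\mu)^{c\gamma}$. Now sum over $\mu,2\mu,4\mu,\dots$ and use that $J_\mu\to1$ strongly.
\end{proof}

\begin{prop}\label{prop:powers}
Under the hypotheses of Theorem \ref{thm:assemble}, $(\cA,\cH,\bD^\bt)$ is tangled at $(1,\dots,1)$, with the same mollifier and with gains $\kappa_j\gamma_j$. Its function $\eta'$ in (T1) satisfies $\eta'(\lambda)\lesssim(\eta(\lambda)+\lambda^{-\gamma})^c$ for some $c>0$.
\end{prop}

\begin{proof}
Write $T_j=f_{t_j}(D_j)$, $J=J_\lambda$ and $A_j=\lambda^{-w_j}D_j$, so that $f_{t_j}(A_j)=\lambda^{-1}T_j$. Since $|x|^{t_j}\le1+|x|^{\rho_j}$, the range of $J$ lies in $W(\bD^\bt)$ and (M1) holds. In particular, $W(\bD^\bt)$ is dense.

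For $X=J$ and $X=aJ$ we have $\|[A_j,X]\|\lesssim\lambda^{-\gamma_j}$, and $|A_j|^{\rho_j}X$ and $|A_j|^{\rho_j}X^*$ are uniformly bounded. Lemma \ref{lem:holder} gives $\|[T_j,X]\|\lesssim\lambda^{1-\kappa_j\gamma_j}$. Since $[T_j,a]J=[T_j,aJ]-a[T_j,J]$, this proves (M3) and (T2).

To prove (M2), let $\|v\|\le1$ and $\|T_jv\|\le\lambda$ for all $j$, and let $\mu\geq\lambda$. For a fixed $j$, write $v=v'+v''$, where $v'$ is the part of $v$ in the spectral subspace $|T_j|\le\sqrt{\lambda\mu}$. Then $\|v''\|\le(\lambda/\mu)^{1/2}$, and
\begin{align*}
\|D_jJ_\mu v\|&\le\|D_jv'\|+\|[D_j,J_\mu]\|+\|D_jJ_\mu\|\|v''\|\\
&\lesssim\mu^{w_j}\big((\lambda/\mu)^{w_j/2}+(\lambda/\mu)^\gamma+(\lambda/\mu)^{1/2}\big).
\end{align*}
Lemma \ref{lem:transfer} now gives (M2) for $\bD^\bt$. Each $aJ_\mu$ is compact, and by (M2) these operators converge in norm to $a:W(\bD^\bt)\to\cH$. This proves (T3).

It remains to prove (T1). For self-adjoint $A,B$ with $AJ$ and $BJ$ uniformly bounded, put $Q(A,B)=(AJ)^*BJ+(BJ)^*AJ$ and $X=JBJ=X^*$. On $\Dom A$ we have $AX+XA=(AJ)(BJ)+(BJ)^*(AJ)^*$. So by \eqref{eq:comm},
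\[
\|AX+XA-Q(A,B)\|\lesssim\|[A,J]\|.
\]
Use this for $A=A_i$ and for $A=f_{t_i}(A_i)$, and apply Lemma \ref{lem:holder} to the anticommutator of $A_i$ and $X$. We obtain
\[
\|Q(f_{t_i}(A_i),B)\|\lesssim\big(\|Q(A_i,B)\|+\lambda^{-\gamma}\big)^{\kappa_i}.
\]
Apply this first with $B=A_j$, and then with $j$ in place of $i$ and $B=f_{t_i}(A_i)$. Since $Q$ is symmetric and $\eta$ is bounded, the estimate for $\eta'$ follows.
\end{proof}

Now let $\bT=(T_j)_j$ have a mollifier of weight $(1,\dots,1)$, and write $W=W(\bT)$. For $u\in W$ put $\nabla u=(T_ju)_j\in\cH^n$ and $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$. Let $\Lambda\geq1$ be the self-adjoint operator with domain $W$ and $\|\Lambda u\|=\|u\|_1$. By (M2) we can fix $L\geq1$ so that the operators $K_k:=J_{2^kL}^2$, $k\geq0$, satisfy
\begin{equation}\label{eq:K}
\|(1-K_k)v\|\le\tfrac1{16}\big(\|v\|+2^{-k}\|\nabla v\|\big),\qquad v\in W.
\end{equation}

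\begin{lemma}\label{lem:LP}
For $u\in W$ define $u_0=u$ and $u_{k+1}=(1-K_k)u_k$. Then
\begin{enumerate}
\item $\|u_k\|_1\lesssim\|u\|_1$, and $\|u_k\|\lesssim2^{-k\theta}\|\Lambda^\theta u\|$ for $0\le\theta\le1$;
\item $u_k\to0$ in $W$, so that $u=\sum_kK_ku_k$ in $W$;
\item $\sum_k4^k\|u_k\|^2\lesssim\|u\|_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_k=2^k\|u_k\|$ and $y_k=\|\nabla u_k\|$. By (M3),
\begin{equation}\label{eq:rec}
\nabla u_{k+1}=(1-K_k)\nabla u_k+e_k,\qquad\|e_k\|\le C2^{-k\gamma}x_k.
\end{equation}
So $y_{k+1}\le y_k+C2^{-k\gamma}x_k$, while \eqref{eq:K} gives $x_{k+1}\le\frac18(x_k+y_k)$. The product $\prod_k(1+C2^{-k\gamma})$ converges. Hence $x_k,y_k\lesssim\|u\|_1$ and $\sum_k\|e_k\|\lesssim\|u\|_1$. The map $u\mapsto u_k$ is also a contraction on $\cH$. Splitting $u$ into its spectral parts $\Lambda\le2^k$ and $\Lambda>2^k$ gives (1).

Let $V_{k,l}=(1-K_{k-1})\cdots(1-K_l)$. The argument above, started at step $l$, shows that $\|V_{k,l}v\|\to0$ as $k\to\infty$ for $v\in W$. The $V_{k,l}$ are contractions, so this holds for all $v\in\cH$. By \eqref{eq:rec}, $\nabla u_k=V_{k,0}\nabla u+\sum_{l<k}V_{k,l+1}e_l$. Dominated convergence gives (2).

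Since $K_k^2+(1-K_k)^2\le1$, \eqref{eq:rec} implies
\[
\|K_k\nabla u_k\|^2\le y_k^2-y_{k+1}^2+2y_{k+1}\|e_k\|.
\]
Thus the sequence $z_k:=\|\nabla(u_k-u_{k+1})\|\le\|K_k\nabla u_k\|+\|e_k\|$ satisfies $\|z\|_{\ell^2}\lesssim\|u\|_1$. Write $u_{k+1}=(1-K_k)(u_k-u_{k+2})+(1-K_k)u_{k+2}$ and apply \eqref{eq:K} to the first term. This gives
\[
x_{k+1}\le\tfrac14x_k+\tfrac12x_{k+2}+\tfrac18(z_k+z_{k+1}).
\]
Hence $S=(\sum_{k=1}^Nx_k^2)^{1/2}$ satisfies $S\le\frac34S+x_0+x_{N+1}+\|z\|_{\ell^2}$ for every $N$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assemble}]
By Proposition \ref{prop:powers} we may work with $\bT=\bD^\bt$, and we let $\eta$ and $\gamma$ refer to this collection. Put $T=\Dt=\sum_jT_j$ and $\fq_{ij}(u,v)=\langle T_iu,T_jv\rangle+\langle T_ju,T_iv\rangle$ for $i\neq j$.

\emph{Step 1: $T$ is closed on $W$.} Moving one factor $J_\mu$ across, (M1) and (M3) give
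\[
|\fq_{ij}(J_\mu^2u,v)|\lesssim\eta(\mu)\mu^2\|u\|\|v\|+\mu^{1-\gamma}\|u\|\big(\|\nabla v\|+\mu\|v\|\big).
\]
The form $\fq_{ij}$ is hermitian, so Lemma \ref{lem:LP}(2) yields the telescoping sum
\[
\fq_{ij}(u,u)=\sum_k\Re\fq_{ij}(K_ku_k,u_k+u_{k+1}).
\]
With $x_k=2^k\|u_k\|$, we deduce from Lemma \ref{lem:LP}(1) that
\begin{equation}\label{eq:q}
|\fq_{ij}(u,u)|\lesssim\sum_k\eta(2^kL)x_k^2+\|u\|_1\sum_k2^{-k\gamma}x_k.
\end{equation}
Use $x_k\le2^k\|u\|$ for $k<k_0$ and Lemma \ref{lem:LP}(3) for $k\geq k_0$. This gives
\[
|\fq_{ij}(u,u)|\le C\Big(\sup_{k\geq k_0}\eta(2^kL)+2^{-k_0\gamma}\Big)\|u\|_1^2+C_{k_0}\|u\|\|u\|_1,
\]
with $C$ independent of $k_0$. We have $\|Tu\|^2=\|\nabla u\|^2+\sum_{i<j}\fq_{ij}(u,u)$. By (T1), a large $k_0$ therefore gives
\begin{equation}\label{eq:garding}
\|u\|_1\lesssim\|Tu\|+\|u\|,\qquad u\in W.
\end{equation}

\emph{Step 2: $T$ is self-adjoint.} Suppose that $T^*v=\pm i\lambda v$ with $\|v\|=1$ and $\lambda\geq1$. For $u\in W$ we have $\langle TJ_\mu v,u\rangle=\langle J_\mu T^*v,u\rangle-\langle v,[T,J_\mu]u\rangle$. Hence
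\begin{equation}\label{eq:defect}
\|(T\mp i\lambda)J_\mu v\|\lesssim\mu^{1-\gamma}.
\end{equation}
By \eqref{eq:garding}, $\|T_jJ_\mu v\|\lesssim\lambda+\mu^{1-\gamma}\lesssim\mu(\lambda/\mu)^\gamma$ for $\mu\geq\lambda$. Lemma \ref{lem:transfer} provides $L'$, independent of $\lambda$ and $v$, such that $\|J_{L'\lambda}v\|\geq\frac12$. As $T$ is symmetric, \eqref{eq:defect} then gives $\lambda\lesssim(L'\lambda)^{1-\gamma}$. This is impossible for large $\lambda$. So the closed symmetric operator $T$ is self-adjoint. Its resolvent is locally compact by (T3).

\emph{Step 3: commutators.} Let $\theta=1-1/m$ and $u\in W$. By Proposition \ref{prop:powers} and Lemma \ref{lem:LP}(1), we have $aK_ku_k\in W$ and
\[
\|[T_j,a]K_ku_k\|\lesssim2^{k(1-\kappa_j\gamma_j-\theta)}\|\Lambda^\theta u\|.
\]
This is summable in $k$. Since $u=\sum_kK_ku_k$ in $W$ and $T_j$ is closed, we get $au\in W$ and $\|[T_j,a]u\|\lesssim\|\Lambda^\theta u\|$. Finally, \eqref{eq:garding} and the Heinz inequality give $\|\Lambda^\theta u\|\lesssim\|(1+|T|^\theta)u\|$.
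\end{proof}

\begin{remark}
Condition (T1) was used only to obtain \eqref{eq:garding}. It is enough that $\limsup_{\lambda\to\infty}\eta(\lambda)$ lie below a positive threshold determined by $\bt$, $\br$ and the constants of the mollifier. So sufficiently small anticommutators of top order are also allowed.
\end{remark}

\subsection{A converse}

\begin{thm}\label{thm:converse}
For a collection $\bT$ of self-adjoint operators the following are equivalent.
\begin{enumerate}
\item $(\cA,\cH,\bT)$ is tangled at $(1,\dots,1)$, with $\eta(\lambda)\lesssim\lambda^{-\gamma}$ for some $\gamma>0$.
\item Each of the operators $\sum_j\pm T_j$, with domain $W(\bT)$, defines a HOST for $\cA$, and for some $\gamma\in(0,1)$ we have $|\fq_{ij}(u,u)|\lesssim\|u\|^\gamma\|u\|_1^{2-\gamma}$ for $i\ne j$ and $u\in W(\bT)$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) is unaffected by changes of sign, so Theorem \ref{thm:assemble} applies to every signed sum. We may take $\gamma<1$. Inserting $x_k\lesssim\min\{2^k\|u\|,\|u\|_1\}$ in \eqref{eq:q} then gives the estimate in (2).

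Conversely, $\|u\|_1\le\lambda N_\lambda(u)$, so (2) gives \eqref{eq:form} and Proposition \ref{prop:form} applies. Each $T_j$ is half the difference of two signed sums. Hence $\|[T_j,a]u\|\lesssim\lambda^\theta N_\lambda(u)$ for some $\theta<1$, which gives (T2). Condition (T3) is the local compactness of the resolvent.
\end{proof}

In particular, by Proposition \ref{prop:powers}, if (2) holds for $\bD^\bt$ then it holds for $\bD^{s\bt}$ for all $s\in(0,1]$.

\subsection{The optimal order in the strict case}

Theorem \ref{main3} is the case $\br=(1,\dots,1)$ of the following result.

\begin{thm}\label{thm:order}
Let $\br\in[1,\infty)^n$ and let $\bt\in\Omega(\be)$ be $\br$-admissible. Put
\[
m_*=\max\Big\{1,\max_{i,j}c_{ij}\Big(1-\frac{\epsilon_{ij}t_i}{t_j}\Big)^{-1}\Big\},\qquad
c_{ij}=\begin{cases}1&t_i\le1,\ j\neq i,\\ t_i&t_i\le1,\ j=i,\\ t_i/\kappa_i&t_i>1.\end{cases}
\]
For every $\br$-preserving ST\textsuperscript{2} with bounding matrix $\be$, the HOST $(\cA,\cH,\Dt)$ has order $m_*$. For some such ST\textsuperscript{2}, it has no smaller order.
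\end{thm}

\begin{proof}
Let $\theta=1-1/m_*$, $T_j=f_{t_j}(D_j)$, $T=\Dt$ and $\Lambda=(1+T^2)^{1/2}$. Let $P_l$, $l\geq0$, be the spectral projection onto $2^l\le\Lambda<2^{l+1}$. It commutes with each $D_j$, and $|D_j|\le2^{(l+1)/t_j}$ on its range. Fix $i$ and write $A=D_i$, $t=t_i$, $\rho=\rho_i$, $\epsilon=\epsilon_{ii}$ and $Y=[T_i,a]$. It suffices to bound $Y\Lambda^{-\theta}$ on the span of the ranges of the $P_l$.

\emph{Case 1: $t=1$.} Here $\beta_i\le\theta$, and the bound is part of the definition of an ST\textsuperscript{2}.

\emph{Case 2: $t>1$.} With $\gamma_i=1/t-\beta_i$ we have $\theta\geq1-\kappa_i\gamma_i>1-\gamma_i$. Expand $YP_l=\sum_{r\in\Z}2^{rt}[g_r(A),aP_l]$ as in \eqref{eq:dyadic}, and recall that $\|[A,aP_l]\|\lesssim2^{l\beta_i}$. By \eqref{eq:fourier}, the terms with $r\le(l+1)/t+1$ have total norm $\lesssim2^{l(1-\gamma_i)}$. After multiplication by $2^{-l\theta}$ this is summable in $l$.

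For the other $r$ we have $g_r(A)P_l=0$, so the term is $2^{rt}g_r(A)aP_l$. Since also $\||A|^\rho aP_l\|\lesssim2^{l\rho/t}$, its norm is at most a constant times
\[
2^{rt}\min\{2^{l\beta_i-r},2^{(l/t-r)\rho}\}\le2^{l(1-\kappa_i\gamma_i)}2^{-c|r-\alpha l|},
\]
where $\alpha=1/t+\gamma_i/(\rho-1)$ and $c=\min\{t-1,\rho-t\}$. The supports of the $g_r$ have bounded overlap, so Schur's test completes this case.
\smallskip

From now on $t<1$. The definition of $m_*$ gives
\begin{equation}\label{eq:theta}
\epsilon_{ij}/t_j\le\theta/t\quad(j\neq i),\qquad t-1+\epsilon\le t\theta.
\end{equation}
Let $E_0$ be the spectral projection onto $|A|<1$, and $E_p$, $p\geq1$, that onto $2^{p-1}\le|A|<2^p$.

\emph{Case 3: $t<1$ and $\theta=0$.} Here $\epsilon_{ij}=0$ for $j\neq i$ and $\epsilon\le1-t$. The commutator bounds for $a$ and $a^*$ give $\|[A,E_paE_q]\|\lesssim2^{\epsilon\min\{p,q\}}$. For $(p,q)\neq(0,0)$, apply Lemma \ref{lem:holder}(3) to $E_paE_q$ or to its adjoint. This gives $\|E_pYE_q\|\lesssim2^{-(1-t)|p-q|}$, which is trivial for $p=q=0$. So $Y$ is bounded.

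\emph{Case 4: $t<1$ and $\theta>0$.} We first show that
\begin{equation}\label{eq:column}
\|YP_l\|\lesssim2^{l\theta}.
\end{equation}
Let $Q$ be the spectral projection onto $|A|^\epsilon\le2^{l\theta/t}$. By \eqref{eq:theta}, $\|[A,aP_lQ]\|\lesssim2^{l\theta/t}$. So $\|YP_lQ\|\lesssim2^{l\theta}$ by Lemma \ref{lem:holder}(1). The operator $X_p=aP_l(1-Q)E_p$ vanishes unless $1\le p\le(l+1)/t+1$, and $\|[A,X_p]\|\lesssim2^{p\epsilon}$. Lemma \ref{lem:holder}(3) gives $\|[T_i,X_p]\|\lesssim2^{p(t-1+\epsilon)}\le2^{pt\theta}$. Summing over $p$ proves \eqref{eq:column}.

By Cases 1 and 2, \eqref{eq:column} holds for every index $i$. So $\|[T,a]P_l\|\lesssim2^{l\theta}$. Let $a_{kl}=P_kaP_l$ with $k\geq l+3$. We have $|T|\geq2^{k-1}$ on $\Ran P_k$ and $|T|\le2^{k-2}$ on $\Ran P_l$. Hence $\|a_{kl}\|\lesssim2^{l\theta-k}$. It follows from this and \eqref{eq:theta} that
\[
\|Aa_{kl}\|\le\|[A,a]P_l\|+\|a_{kl}A\|\lesssim2^{l\theta/t}+2^{l\epsilon/t}+2^{l(\theta-1+1/t)}\lesssim2^{l(\theta-1+1/t)}.
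\]
By H\"older's inequality for the spectral measure of $A$, we get for $k\ge l+3$
\[
\|P_kYP_l\|\le\|Aa_{kl}\|^t\|a_{kl}\|^{1-t}+2^{l+1}\|a_{kl}\|\lesssim2^{l\theta}2^{-(1-t)(k-l)}.
\]
For $k\le l+2$, \eqref{eq:column} applied to $a^*$ gives $\|P_kYP_l\|\lesssim2^{l\theta}2^{-\theta(l-k)}$. By Schur's test, $Y\Lambda^{-\theta}$ is bounded.

\emph{Optimality.} We may assume that $m_*>1$. Let $(i,j)$ attain the maximum and put $\delta=1/t_i-\epsilon_{ij}/t_j$, so that $1/m_*=t_i\delta/c_{ij}$. For $\lambda=1,2,\dots$ set $x_k=\lambda^{1/t_k}$ for $k\neq i$, and choose $x_i,\mu,c$ as follows.
\[
\begin{array}{l|ccc}
&x_i&\mu&c\\\hline
t_i\le1,\ j\neq i&\lambda^{\epsilon_{ij}/t_j}&2&1\\
t_i\le1,\ j=i&\lambda^{1/t_i}&2&\lambda^{-\delta}\\
t_i>1&\lambda^{1/t_i}&2\lambda^{\delta/(\rho_i-1)}&\mu^{-\rho_i}
\end{array}
\]
Let $\Gamma_1,\dots,\Gamma_n$ be anticommuting self-adjoint unitary matrices. Take the direct sum over $\lambda$ of
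\[
D_i=\begin{pmatrix}x_i&0\\0&\mu x_i\end{pmatrix}\otimes\Gamma_i,\qquad D_k=x_k\otimes\Gamma_k\ (k\neq i),\qquad a=\begin{pmatrix}0&c\\c&0\end{pmatrix}\otimes1.
\]
In each case $x_j=\lambda^{1/t_j}$, $c\mu^{\rho_i}\lesssim1$ and $c\mu x_i\lesssim x_j^{\epsilon_{ij}}$. These three facts give compactness, invariance of domains and the commutator bound, respectively. So we have a $\br$-preserving ST\textsuperscript{2} for the unital algebra generated by $a$. On the first summand of each block, $|T|\asymp\lambda$ and $[T,a]$ multiplies norms by $c(\mu^{t_i}-1)x_i^{t_i}\asymp\lambda^{1-1/m_*}$. No smaller order is possible.
\end{proof}

\section{Tangled spectral triples from Rockland sequences}\label{sec:rockland}

Let $X$ be a closed filtered manifold with a volume density and hermitian bundles $E_0,\dots,E_n$. Let $\rd_j:C^\infty(X;E_{j-1})\to C^\infty(X;E_j)$ be differential operators of Heisenberg order $m_j\geq1$. They form a \emph{Rockland sequence} \cite{DH} if their principal symbol sequence is exact in every non-trivial irreducible unitary representation of the osculating groups. Then $\rd_{j+1}\rd_j$ has vanishing principal symbol, but need not vanish. Let $D_j$ be any self-adjoint extension of $\rd_j+\rd_j^*$ on $\cH=L^2(X;\bigoplus_kE_k)$. One such extension is the sum of the closure of $\rd_j$ and its Hilbert space adjoint.

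Fix a common multiple $M$ of the $m_j$ and put $k_j=M/m_j$. We use two results of Dave--Haller. First, the Rumin--Seshadri Laplacian $\Delta=\sum_jD_j^{2k_j}$, defined on smooth sections, is a Rockland operator of order $2M$ \cite[Lemma 2.14]{DH}. This depends only on the symbol sequence. Second, $\Delta$ is essentially self-adjoint and the powers of $1+\Delta$ belong to the Heisenberg calculus \cite[Theorem 2]{DHheat}. So the powers of $\Lambda=(1+\Delta)^{1/2M}$ define the Heisenberg Sobolev scale.

Say that $P$ \emph{has order $r$} if $\Lambda^sP\Lambda^{-s-r}$ is bounded for all $s\in\R$. Then $D_i$ has order $m_i$, and $[D_i,a]$ has order $m_i-1$ for $a\in C^\infty(X)$. For $i\neq j$, the product $D_iD_j$ has order $m_i+m_j-1$. Hence $[D_i,\Delta]$ has order $m_i+2M-1$. Note also that $\Lambda$ preserves each $E_k$.

Theorem \ref{main4} follows from Theorem \ref{thm:assemble} and the next result.

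\begin{thm}\label{thm:rockland}
With $\be$ as in Theorem \ref{main4}, $(C^\infty(X),\cH,\bD)$ is tangled at every $\bt\in\Omega(\be)$, with gains $\gamma_i=w_i-\beta_i$. It is regular when $\bt=(\tau/m_j)_j$ with $\tau>0$.
\end{thm}

\begin{proof}
Let $R_s=(\Lambda^{2M}+s^2)^{-1}$. Then
\[
[D_i,\Lambda^{-M}]=-\frac2\pi\int_0^\infty R_s[D_i,\Delta]R_s\,ds,\qquad\int_0^\infty\|\Lambda^{3M/2}R_su\|^2\,ds=\frac\pi4\|u\|^2.
\]
By Cauchy--Schwarz, $[D_i,\Lambda^{-M}]$ has order $m_i-1-M$. Consider the order zero operators $\Pi_j=D_j^{k_j}\Lambda^{-M}$, which satisfy $\Lambda^{-2M}+\sum_j\Pi_j^*\Pi_j=1$. The preceding facts show that $\Pi_j-\Pi_j^*$ has order $-1$. They also show that
\[
[D_i,\Pi_i],\qquad[D_i,\Pi_i^*],\qquad D_i\Pi_j^*\ (j\neq i),\qquad[D_i,a]\Pi_j^*
\]
have order $m_i-1$. The last two vanish when $|i-j|>1$.

We cut off each direction at its own frequency $\nu_j=\lambda^{w_j/m_j}$. Put
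\[
\chi_j=(1+\nu_j^{-2M}\Lambda^{2M})^{-1},\qquad S_j=\Pi_j^*\chi_j\Pi_j,\qquad J_\lambda=\Lambda^{-2M}+\sum_jS_j.
\]
Then $0\le J_\lambda\le1$, and the ranges of $J_\lambda$ and $aJ_\lambda$ lie in $\Dom\Lambda^{2M}\subseteq W(\bD)$. For $0\le r\le2M$ we have $\|\Lambda^r\chi_j\|\le\nu_j^r$ and $\|(1-\chi_j)\Lambda^{-r}\|\le\nu_j^{-r}$. In particular, $[D_i,\chi_i]=-\nu_i^{-2M}\chi_i[D_i,\Delta]\chi_i$ has norm $\lesssim\nu_i^{m_i-1}$. Since $\nu_j^{m_i-1}\le\lambda^{\beta_i}$ for $|i-j|\le1$, we obtain
\[
\|D_iS_i\|\lesssim\lambda^{w_i},\qquad\|[D_i,S_i]\|+\|D_i(J_\lambda-S_i)\|+\|[D_i,a]J_\lambda\|\lesssim\lambda^{\beta_i}.
\]
By \eqref{eq:comm}, it is enough to check the commutator bound on smooth sections, so the choice of extension plays no role. This proves (M1), (M3) and (T2).

For $i\neq j$ we have $\|S_iD_iD_jS_j\|\lesssim\nu_i^{m_i-1}\nu_j^{m_j}$. Hence
\[
\|(D_iJ_\lambda)^*D_jJ_\lambda\|\lesssim\lambda^{\beta_i+w_j}+\lambda^{w_i+\beta_j},
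\]
which gives (T1).

Next, $1-J_\lambda=\sum_j\Pi_j^*(1-\chi_j)\Pi_j$. For $u\in W(\bD)$ we have
\[
\Pi_ju=(\Lambda^{-M}D_j^{k_j-1})D_ju+(\Pi_j-\Pi_j^*)u,
\]
where the operators in parentheses have orders $-m_j$ and $-1$. This gives \eqref{eq:jackson}. Each $J_\lambda$ is compact, so (T3) follows from (M2).

Finally, let $\bt=(\tau/m_j)_j$. This point lies in $\Omega(\be)$, and all $\nu_j$ equal $\lambda^{1/\tau}$. Given an integer $\rho\geq1$, choose $M$ with $2M\geq\rho\max_jm_j$. Then $\|D_i^\rho aJ_\lambda\|\lesssim\lambda^{\rho m_i/\tau}=\lambda^{\rho w_i}$, which proves regularity.
\end{proof}

\appendix

\section{Commutators with fractional powers}

Part (1) of the following lemma is a case of the operator H\"older estimates of Aleksandrov--Peller \cite{AP}, and the dyadic argument is standard. We give the proof because we need the variants (2) and (3), as well as the expansion itself. Write $[A,X]_\pm=AX\pm XA$.

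\begin{lemma}\label{lem:holder}
Let $A$ be self-adjoint, and let $X$ be a bounded operator preserving $\Dom A$ with $\|[A,X]_\pm\|\le\delta$ for one choice of sign. In each of the following cases $X$ preserves $\Dom|A|^t$, and the constants depend only on $t$ and $\rho$.
\begin{enumerate}
\item If $0<t\le1$ and $\|X\|\le1$, then $\|[f_t(A),X]_\pm\|\lesssim\delta^t$.
\item If $1<t<\rho$ and $\||A|^\rho X\|,\||A|^\rho X^*\|\le1$, then $\|[f_t(A),X]_\pm\|\lesssim\delta^{(\rho-t)/(\rho-1)}$.
\item If $0<t<1$ and $X$ vanishes on the spectral subspace $|A|<R$, where $R>0$, then $\|[f_t(A),X]_\pm\|\lesssim R^{t-1}\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t\neq1$. Choose a smooth $\psi\geq0$ supported in $[\frac12,2]$ with $\sum_{r\in\Z}\psi(2^{-r}x)=1$ for $x>0$. Put $g(x)=f_t(x)\psi(|x|)$ and $g_r(x)=g(2^{-r}x)$, so that $f_t=\sum_r2^{rt}g_r$. Then
\begin{equation}\label{eq:dyadic}
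[f_t(A),X]_\pm=\sum_{r\in\Z}2^{rt}[g_r(A),X]_\pm
\end{equation}
as forms on $\Dom|A|^t$. If the series converges in norm, then $X$ preserves this domain, because $f_t(A)$ is self-adjoint.

Duhamel's formula gives $\|e^{isA}X-Xe^{\mp isA}\|\le|s|\delta$. By Fourier inversion, $\|h(A)X-Xh(\mp A)\|\lesssim\delta\int|s\hat h(s)|\,ds$ for $h\in C_c^\infty(\R)$. As $g$ is odd,
\begin{equation}\label{eq:fourier}
\|[g_r(A),X]_\pm\|\lesssim2^{-r}\delta.
\end{equation}
The same norm is $\lesssim1$ in case (1) and $\lesssim2^{-r\rho}$ in case (2). Using the better of the two bounds in each term of \eqref{eq:dyadic} proves (1) and (2).

For (3) we may take $R=1$, by scaling. The terms with $r\geq-1$ contribute $O(\delta)$. The function $h=\sum_{r\le-2}2^{rt}g_r$ is bounded and supported in $[-\frac12,\frac12]$. Take an even $\phi\in C_c^\infty(-1,1)$ equal to one on this interval. Then $Xh(A)=X\phi(A)=0$, so
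\[
[h(A),X]_\pm=h(A)\big(\phi(A)X-X\phi(\mp A)\big)=O(\delta).\qedhere
\]
\end{proof}

\end{document}
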